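\documentclass[letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{fullpage}
\usepackage[linesnumbered,noend,ruled,noline]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\prof}{\mathbf{s}}
\newcommand{\univ}{\mathcal{N}}
\newcommand{\strat}{\mathcal{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\alg}{\textsc{Sticky-Plan}}

\begin{document}

\title{Resource-Aware Cost-Sharing Mechanisms for Symmetric Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study games in which selfish users choose paths between the same two vertices of a network. The cost of an edge depends on its load, and a mechanism divides this cost among the users of the edge. The mechanism is \emph{resource-aware}: it knows the network, but on each edge it sees only the users of that edge. Its goal is a low price of anarchy (PoA).

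For concave costs on acyclic networks, Christodoulou, Gkatzelis, Latifian, and Sgouritsa (EC 2020) obtained a constant PoA by charging the users more than the cost that they generate. They asked whether a budget-balanced mechanism can do the same. For convex costs they ruled out budget-balanced mechanisms, which left the power of overcharging unresolved.

In this paper we settle both cases. For concave costs we give a stable, budget-balanced mechanism with PoA at most $29/4$. It applies to every directed or undirected network, and in fact to every game whose users have a common strategy set. The PoA remains constant for subadditive costs, and for concave costs with weighted users. For convex costs we show that no stable resource-aware mechanism has a bounded PoA, even with overcharging, on a fixed acyclic network with at most eight users present.
\end{abstract}

\section{Introduction}
In this paper we consider a basic network cost-sharing problem. A network has an origin, a destination, and a universe $\univ$ of potential users, of whom an unknown subset is active. Every active user selects a path from the origin to the destination. An edge generates a cost that grows with its load, and a cost-sharing mechanism decides how much of this cost each of its users pays. What a user pays on a path depends on who else is there, so the mechanism defines a game. We judge the mechanism by its \emph{price of anarchy} (PoA), the worst ratio between the cost of an equilibrium and the optimal cost.

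Splitting every cost equally can lead to a PoA as large as the number of active users, $n$, even on two parallel edges~\cite{ADKTWR08}. \citet{CRV10} therefore proposed to design the sharing rule, subject to the requirement that it is \emph{stable}, i.e., that a pure Nash equilibrium always exists. What such a rule can achieve depends on what it knows. If an edge knows nothing about the rest of the network, then a linear PoA is unavoidable for concave costs~\cite{vFH13}. \emph{Resource-aware} mechanisms~\cite{CS16,CGS17} know the whole network and its cost functions, although an edge still observes only its own users.

\citet{CGLS20} showed that on series-parallel networks this information yields a PoA of $1$, both for strictly concave and for convex costs. The picture for general networks remained incomplete. For concave costs on directed acyclic graphs (DAGs), they achieved a PoA of $2+\varepsilon$ by \emph{overcharging}, so their mechanism can collect much more than the cost of an edge. They proved a lower bound of $\Omega(\sqrt n/\log^2 n)$ for a natural family of \emph{budget-balanced} mechanisms, which collect exactly the cost, and they posed the following question~\cite[Section~4]{CGLS20}: is there a budget-balanced mechanism with constant PoA, either in their class of ``leader-based'' mechanisms or among all resource-aware ones? For convex costs on DAGs they proved a lower bound of $\Omega(n)$, but this bound applies only to budget-balanced mechanisms. We show that overcharging is not needed for a constant PoA in the first case, and that it does not suffice in the second.

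\subsection{Our Results}
Our positive results hold for all \emph{symmetric games}, in which the users choose from a common, but otherwise arbitrary, family of sets of resources. Paths in a directed or undirected graph are one example. Spanning trees and matchings are others.

\paragraph{Games with concave costs.}
We first answer the question of \cite{CGLS20} in the affirmative. Our mechanism is leader-based. Depending on the load of a resource, it either splits the cost equally or assigns all of it to one user. For networks it can be computed by $O(\log|\univ|)$ shortest path computations.

\vspace{0.05in}
\noindent{\bf Theorem:} Symmetric games with concave costs admit a stable, budget-balanced, resource-aware mechanism with PoA at most $29/4$.
\vspace{0.05in}

To our knowledge, no sublinear bound was previously known for budget-balanced mechanisms, even on DAGs. We also obtain a PoA of at most $29/2$ for subadditive costs, and at most $23$ for concave costs and users of arbitrary weights. We do not claim that these constants are optimal. Symmetry cannot be dropped: if the users may have different origins, then every stable budget-balanced resource-aware mechanism has PoA $\Omega(n)$~\cite{CGLS20}.

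\paragraph{Games with convex costs.}
We then show that convex costs admit no bound at all, not even one that depends on the number of users and the size of the network. The result allows the amount of overcharging to depend on the identities of the users of an edge.

\vspace{0.05in}
\noindent{\bf Theorem:} There is a fixed DAG on which, with suitable costs of the form $\alpha_e\ell^d$, every stable resource-aware mechanism has PoA $2^{\Omega(d)}$. This holds even with overcharging and with at most eight active users.

\paragraph{Technical obstacles.}
With concave costs, all the users should take the same path, but the right path depends on $n$. If they gather on a wrong path, the mechanism can dislodge them by charging everything to one user. The difficulty comes from profiles in which the users are spread out. Each edge then sees only a part of the population, and many different edges may believe that they are used correctly.

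We do not try to eliminate these equilibria, and bound their cost instead. We fix in advance a \emph{plan} that names one path for each range of loads. The users must be willing to stay on the planned path, and all the paths planned for loads up to $n$ must \emph{together} cost $O(\OPT)$. We obtain both properties from a backward recursion that puts a small penalty on changing edges. We then let each user imitate her predecessor in a priority order. She rides for free on all unplanned edges, so the equilibrium conditions charge the entire cost to the plan and to the first user.

For convex costs the obstacle is that a mechanism may use the identities of the users in an arbitrary way. We build a network whose optimal routing changes several times as users are added. Good behavior with eight users forces high charges for sharing certain edges. Ramsey's theorem then provides two or three users whom these same charges trap in an expensive equilibrium.

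\subsection{Related Work}
The closest work is that of \citet{CGLS20}, discussed above. Resource-aware mechanisms were introduced by \citet{CS16} for networks with constant edge costs, where they also used a Ramsey-type argument for a lower bound. \citet{CGS17} treated parallel machines with more general costs. For concave costs, they charge the whole cost of a machine to its highest priority user whenever the machine is not optimal for its current load. We use the same device, with our plan in place of the optimum. Letting later users travel for free on the edges of earlier ones goes back to the ordered protocols of \citet{CRV10}.

The technique of implementing an approximately optimal but more regular sequence of solutions, fixed before $n$ is known, appears in the work of \citet{GPS21}. They apply it to parallel machines, with overcharging and with prior information about the users. \citet{GKST22} study series-parallel networks when the mechanism is given a prediction of the demand. Our mechanisms have no information about who is active. To construct our plan we split a concave cost into a fixed part and a linear part, which is standard in buy-at-bulk network design (e.g., \cite{GMM01}).

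Finally, mechanisms that do not know the network were studied in \cite{CRV10,vFH13,GMW14}. For polynomial costs of degree $d$ with nonnegative coefficients, equal sharing has PoA $d^{O(d)}$~\cite{AAE05,CK05}. Our lower bound shows that knowing the network and overcharging cannot make the dependence on $d$ subexponential.

\section{Preliminaries}\label{sec:prelim}
A \emph{symmetric game} has a finite set $E$ of resources and a nonempty family $\strat\subseteq 2^E$ of strategies. In a network game, $E$ is the edge set and $\strat$ is the set of origin--destination paths. Each resource $e$ has a nondecreasing cost function $c_e$ with $c_e(0)=0$. For $A\subseteq E$ we write $c(A,x)=\sum_{e\in A}c_e(x)$.

There is a finite universe $\univ$ of users, and a nonempty set $N\subseteq\univ$ of $n$ users is active. User $i$ has a weight $w_i>0$, and $w(U)=\sum_{i\in U}w_i$. We scale the weights so that the smallest one is $1$. All weights equal $1$ except in Section~\ref{sec:weighted}; the lemmas preceding Section~\ref{sec:unweighted} hold for any weights. A profile $\prof$ assigns a strategy $s_i\in\strat$ to each $i\in N$. We let $U_e(\prof)=\{i\in N: e\in s_i\}$. The cost of the profile is $C(\prof)=\sum_e c_e(w(U_e(\prof)))$, and $\OPT(N)$ is the minimum cost of a profile.

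{\bf Resource-Aware Mechanisms.}
A resource-aware mechanism specifies a share $\xi_e(i,U)\ge0$ for every resource $e$, set $U\subseteq\univ$, and user $i\in U$, such that $\sum_{i\in U}\xi_e(i,U)\ge c_e(w(U))$. The shares may depend on $E$, $\strat$, the cost functions, and the universe, but not on $N$. The mechanism is \emph{budget-balanced} if equality always holds, and otherwise it uses \emph{overcharging}. In a profile $\prof$, user $i$ pays $\xi_i(\prof)=\sum_{e\in s_i}\xi_e(i,U_e(\prof))$. The total payment is $\hat C(\prof)=\sum_{i\in N}\xi_i(\prof)$, which equals $C(\prof)$ under budget balance.

{\bf Stability and Price of Anarchy.}
A profile is a (pure Nash) \emph{equilibrium} if no user can pay strictly less by changing only her own strategy. A mechanism is \emph{stable} if an equilibrium exists for every $N$. Its PoA is at most $\rho$ if $\hat C(\prof)\le\rho\cdot\OPT(N)$ for every $N$ and every equilibrium $\prof$.

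{\bf Leaders and Followers.}
Our mechanisms order the universe by nonincreasing weight, breaking ties in a fixed way. The first user of a set $U$ is its \emph{leader} $h(U)$, and the others are \emph{followers}. With unit weights, a mechanism is \emph{leader-based}~\cite{CGLS20} if the share of the leader depends only on $e$ and $|U|$, and the followers split the rest of the cost equally.

{\bf Concave Costs.}
We take concave cost functions to be defined on $[0,\infty)$, interpolating linearly if they are given on the integers. We repeatedly use the fact that $c_e(x)/x$ is nonincreasing for such functions. Let
\[
\opt(x)=\min_{P\in\strat}c(P,x)
\]
be the least cost of placing load $x$ on a single strategy. This is a nondecreasing function of $x$. The following fact is well known (see, e.g., \cite{CGLS20}).

\begin{lemma}\label{lem:single}
If the costs are concave, then $\OPT(N)=\opt(w(N))$.
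\end{lemma}
\begin{proof}
Let $W=w(N)$. Clearly $\OPT(N)\le\opt(W)$. Since $c_e(x)\ge (x/W)c_e(W)$ for $x\le W$, every profile satisfies $C(\prof)\ge\sum_{i\in N}(w_i/W)\,c(s_i,W)\ge\opt(W)$.
\end{proof}

\section{Planning Algorithm}\label{sec:plan}
In this section the costs are concave. We construct one strategy for each range of loads, and these strategies will later determine when a resource is shared proportionally.

Fix a number $q>1$ and let $\kappa=q^2/(q-1)$. Let $x_t=q^t$, and call $\tau(x)=\lfloor\log_q x\rfloor$ the \emph{class} of a load $x\ge1$. The largest class that can occur is $H=\tau(w(\univ))$. For $t\ge1$ define
\[
\lambda_e^t=c_e(x_t)-c_e(x_{t-1})
\qquad\text{and}\qquad
\phi_e^t=c_e(x_{t-1})-\frac{\lambda_e^t}{q-1}=\frac{q\,c_e(x_{t-1})-c_e(x_t)}{q-1}.
\]
Thus $\phi_e^t$ is the value at $0$ of the line that agrees with $c_e$ at $x_{t-1}$ and $x_t$. It is the fixed part of the cost at this scale, while $\lambda_e^t$ measures the linear part. We write $\lambda^t(A)$ and $\phi^t(A)$ for the sums over $e\in A$. Monotonicity and concavity give
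\begin{equation}\label{eq:basic}
\lambda_e^t\ge0,\qquad 0\le\phi_e^t\le c_e(x_t),\qquad
c_e(x_{t+1})\le c_e(x_t)+q\lambda_e^t=\phi_e^t+\kappa\lambda_e^t,
\end{equation}
where the last inequality uses $x_{t+1}-x_t=q(x_t-x_{t-1})$.

The \alg\ algorithm goes through the classes from the largest to the smallest. In each class it picks a cheapest strategy, after adding a fraction of the fixed part to every resource that it did not use in the class above.

\begin{algorithm}[h]
\DontPrintSemicolon
$Q_{H+1}\leftarrow\emptyset$\;
\For{$t=H,H-1,\dots,1$}{
$\omega_e^t\leftarrow c_e(x_t)$ for each $e\in Q_{t+1}$\;
$\omega_e^t\leftarrow c_e(x_t)+\phi_e^t/\kappa$ for each $e\notin Q_{t+1}$\;
$Q_t\leftarrow$ a strategy $P\in\strat$ that minimizes $\omega^t(P)=\sum_{e\in P}\omega_e^t$\;
}
\caption{\alg}
\end{algorithm}

In a network game, each iteration is a shortest path computation with nonnegative lengths. We first show that the penalty is small enough that no user wants to leave a planned strategy on her own.

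\begin{lemma}\label{lem:detour}
Let $1\le t\le H$, $W\ge x_t$, and $0<y\le x_{t-1}$. Then, for every $P\in\strat$,
\[
\frac{y}{W}\,c(Q_t\setminus P,W)\le c(P\setminus Q_t,y).
\]
\end{lemma}
\begin{proof}
Since $1/\kappa\le q-1$, every resource satisfies
$c_e(x_t)\le\omega_e^t\le c_e(x_t)+(q-1)\phi_e^t=q\,c_e(x_{t-1})$.
The choice of $Q_t$ gives $\omega^t(Q_t\setminus P)\le\omega^t(P\setminus Q_t)$. Hence
\[
\frac{c(Q_t\setminus P,W)}{W}\le\frac{c(Q_t\setminus P,x_t)}{x_t}
\le\frac{c(P\setminus Q_t,x_{t-1})}{x_{t-1}}\le\frac{c(P\setminus Q_t,y)}{y}.\qedhere
\]
\end{proof}

We next show that the penalty is large enough to keep the whole plan cheap. Say that $e$ is \emph{planned at load $x$} if $x\ge q$ and $e\in Q_{\tau(x)}$. For $1\le W\le w(\univ)$ let
\[
L_e(W)=\sup\{c_e(x): x\le W \text{ and $e$ is planned at load $x$}\},
\]
with $L_e(W)=0$ if there is no such $x$.

\begin{theorem}\label{thm:plan}
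For every $1\le W\le w(\univ)$ we have $\sum_{e\in E}L_e(W)\le\frac{(1+\kappa)^2}{\kappa}\,\opt(W)$.
\end{theorem}
\begin{proof}
Let $T=\tau(W)$. If $T=0$ the sum is zero, so assume $T\ge1$. Consider a resource with $L_e(W)>0$, and let $t$ be the largest index in $\{1,\dots,T\}$ with $e\in Q_t$. Then $L_e(W)\le c_e(x_{t+1})$, and if $t<T$ then $e\notin Q_{t+1}$. By \eqref{eq:basic},
\begin{equation}\label{eq:split}
\sum_e L_e(W)\le c(Q_T,x_T)+q\lambda^T(Q_T)+\sum_{t=1}^{T-1}\Big(\phi^t(Q_t\setminus Q_{t+1})+\kappa\lambda^t(Q_t)\Big).
\end{equation}

Let $\gamma_t=c(Q_t,x_{t-1})$, so that $c(Q_t,x_t)=\gamma_t+\lambda^t(Q_t)$. For $t<T$ the set $Q_{t+1}$ is a strategy, and none of its resources is penalized in iteration $t$. Therefore
\[
\gamma_t+\lambda^t(Q_t)+\frac{\phi^t(Q_t\setminus Q_{t+1})}{\kappa}
=\omega^t(Q_t)\le\omega^t(Q_{t+1})=c(Q_{t+1},x_t)=\gamma_{t+1}.
\]
The $t$-th term of the last sum in \eqref{eq:split} is thus at most $\kappa(\gamma_{t+1}-\gamma_t)$, and that sum is at most $\kappa\gamma_T$. Since $q\le\kappa$, we get
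\[
\sum_e L_e(W)\le c(Q_T,x_T)+\kappa\big(\lambda^T(Q_T)+\gamma_T\big)=(1+\kappa)\,c(Q_T,x_T).
\]
Finally, \eqref{eq:basic} gives $c_e(x_T)\le\omega_e^T\le(1+1/\kappa)c_e(x_T)$ for every $e$. The choice of $Q_T$ therefore implies $c(Q_T,x_T)\le(1+1/\kappa)\opt(x_T)\le(1+1/\kappa)\opt(W)$.
\end{proof}

\section{Budget-Balanced Mechanism for Games with Concave Costs}\label{sec:concave}
We now turn the plan into a mechanism. We begin with users of unit weight, which is the setting of the question in \cite{CGLS20}, and then allow arbitrary weights. Both analyses use the same deviations: the first user moves to an optimal strategy, and every other user imitates her predecessor.

Throughout this section we name the active users $1,\dots,n$ according to the order of the universe. Given a profile $\prof$ and a resource $e$ with $U=U_e(\prof)$, define the \emph{imitation cost} of $e$ as
\[
I_e=\sum_{i\in U,\ i<n}\xi_e\big(i+1,\,U\cup\{i+1\}\big).
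\]
In each term, user $i+1$ comes after $i\in U$. So she is a follower in $U\cup\{i+1\}$, and this set has the same leader as $U$.

\begin{lemma}\label{lem:imitate}
For any nondecreasing costs and any budget-balanced mechanism, every equilibrium $\prof$ satisfies $C(\prof)\le\opt(w(N))+\sum_{e\in E}I_e$.
\end{lemma}
\begin{proof}
By budget balance, no user is ever charged more than $c_e(w(N))$ for a resource $e$. User $1$ can move to a strategy attaining $\opt(w(N))$, so $\xi_1(\prof)\le\opt(w(N))$. For $i<n$, user $i+1$ can move to $s_i$, so
\[
\xi_{i+1}(\prof)\le\sum_{e\in s_i}\xi_e\big(i+1,\,U_e(\prof)\cup\{i+1\}\big).
\]
Adding these $n$ inequalities proves the lemma.
\end{proof}

\subsection{Users with Unit Weights}\label{sec:unweighted}
We run \alg\ with $q=2$, so $\kappa=4$.

{\bf Brief description of the protocol.}
A resource that is planned at its current load splits its cost equally. Any other resource charges its whole cost to its leader.

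\paragraph{Protocol.}
For a set $U$ of $\ell$ users and $i\in U$, let
\[
\xi_e(i,U)=
\begin{cases}
c_e(\ell)/\ell & \text{if $e$ is planned at load $\ell$,}\\
c_e(\ell) & \text{if $e$ is not planned at load $\ell$ and $i=h(U)$,}\\
0 & \text{otherwise.}
\end{cases}
\]
This protocol is budget-balanced, resource-aware, and leader-based.

\begin{theorem}\label{thm:poa}
For symmetric games with concave costs, the protocol has PoA at most $29/4$.
\end{theorem}
\begin{proof}
Consider an equilibrium $\prof$ and a resource $e$ with $\ell\ge1$ users. Each term of $I_e$ is the share of a follower in a set of $\ell'$ users, for some $\ell\le\ell'\le n$. This share is zero unless $e$ is planned at load $\ell'$, in which case it is $c_e(\ell')/\ell'\le L_e(n)/\ell$. There are at most $\ell$ terms, so $I_e\le L_e(n)$. By Lemma~\ref{lem:imitate}, Theorem~\ref{thm:plan}, and Lemma~\ref{lem:single},
\[
C(\prof)\le\Big(1+\frac{25}{4}\Big)\opt(n)=\frac{29}{4}\,\OPT(N).\qedhere
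\]
\end{proof}

\begin{theorem}\label{thm:stable}
For symmetric games with concave costs, the protocol is stable.
\end{theorem}
\begin{proof}
If $n=1$, a cheapest strategy of the only user is an equilibrium. Otherwise let $t=\tau(n)\ge1$ and place all the users on $Q_t$. Every resource of $Q_t$ is then planned at its load. Suppose that one user moves to $P$. Her shares on $P\cap Q_t$ do not change. She saves $c(Q_t\setminus P,n)/n$, and she pays $c(P\setminus Q_t,1)$ for the new resources, on which she is alone. By Lemma~\ref{lem:detour} with $W=n$ and $y=1$, she does not gain.
\end{proof}

The same protocol handles costs that are only subadditive, i.e., that satisfy $c_e(a+b)\le c_e(a)+c_e(b)$. The short proof is in Appendix~\ref{app:sub}.

\begin{corollary}\label{cor:sub}
Symmetric games with subadditive costs and unit weights admit a stable, budget-balanced, leader-based mechanism with PoA at most $29/2$.
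\end{corollary}

\subsection{Users with Arbitrary Weights}\label{sec:weighted}
A new issue arises when one user carries almost all of the weight. Lemma~\ref{lem:detour} does not apply to her, and she may refuse a strategy that is only approximately optimal. We treat such sets of users separately.

We run \alg\ with $q=9/8$, so $\kappa=81/8$ and $q^2<2$. Call a set $U$ \emph{even} if $w(U)\ge q^2w_{h(U)}$, and \emph{skewed} otherwise. For each user weight $m$, fix a strategy $P(m)$ with $c(P(m),m)=\opt(m)$.

\paragraph{Protocol.}
Consider a set $U$ with total weight $\ell$ whose leader has weight $m$. A follower $i\in U$ pays
\[
\xi_e(i,U)=
\begin{cases}
w_i\cdot\dfrac{c_e(\ell)}{\ell} & \text{if $U$ is even and $e$ is planned at load $\ell$,}\\[2mm]
w_i\cdot\dfrac{c_e(\ell)-c_e(m)}{\ell-m} & \text{if $U$ is skewed and $e\in P(m)$,}\\[2mm]
0 & \text{otherwise.}
\end{cases}
\]
The leader pays the remainder, which in the three cases is $m\,c_e(\ell)/\ell$, $c_e(m)$, and $c_e(\ell)$, respectively. The protocol is thus budget-balanced and resource-aware.

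\begin{theorem}\label{thm:wpoa}
For symmetric games with concave costs and weighted users, the protocol has PoA at most $23$.
\end{theorem}
\begin{proof}
Consider an equilibrium $\prof$ and let $W=w(N)$. Fix a resource $e$ with $U=U_e(\prof)\ne\emptyset$, and let $\ell=w(U)$ and $m=w_{h(U)}$. For $i\in U$ with $i<n$, let $\ell_i=w(U\cup\{i+1\})$. Then $\ell\le\ell_i\le W$ and $w_{i+1}\le w_i$. We divide the terms of $I_e$ into two kinds.

\begin{itemize}
\item \emph{The set $U\cup\{i+1\}$ is even.} Such a term is at most $w_{i+1}L_e(W)/\ell_i\le w_iL_e(W)/\ell$. These terms add up to at most $L_e(W)$.

\item \emph{The set $U\cup\{i+1\}$ is skewed.} If there is such a term, then $\ell\le\ell_i<q^2m$, and so $c_e(m)\ge c_e(\ell)/q^2$. The term is at most $w_{i+1}\mu_i$, where
\[
\mu_i=\frac{c_e(\ell_i)-c_e(m)}{\ell_i-m}.
\]
If $i=h(U)$, we use $w_{i+1}\le\ell_i-m<(q^2-1)m$ and $\mu_i\le c_e(m)/m$, which bound the term by $(q^2-1)c_e(m)$. If $i\ne h(U)$, then $\ell>m$, and concavity gives $\mu_i\le(c_e(\ell)-c_e(m))/(\ell-m)$. The followers of $U$ have total weight $\ell-m$, so their terms add up to at most $c_e(\ell)-c_e(m)$. Altogether, the terms of this kind contribute at most
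\[
c_e(\ell)-(2-q^2)\,c_e(m)\le\Big(1-\frac{2-q^2}{q^2}\Big)c_e(\ell)=\frac{34}{81}\,c_e(\ell).
\]
\end{itemize}

Hence $I_e\le L_e(W)+\frac{34}{81}c_e(\ell)$. Lemma~\ref{lem:imitate} and Theorem~\ref{thm:plan} now give
\[
\frac{47}{81}\,C(\prof)\le\Big(1+\frac{(1+\kappa)^2}{\kappa}\Big)\opt(W)=\frac{8569}{648}\,\opt(W).
\]
By Lemma~\ref{lem:single}, $C(\prof)\le\frac{8569}{376}\OPT(N)\le23\,\OPT(N)$.
\end{proof}

\begin{theorem}\label{thm:wstable}
For symmetric games with concave costs and weighted users, the protocol is stable.
\end{theorem}
\begin{proof}
Let $W=w(N)$ and $m=w_{h(N)}$. We place all the users on a single strategy $Q$. A user $i$ who moves to $P$ keeps her shares on $P\cap Q$ and pays $c(P\setminus Q,w_i)$ for the new resources. It suffices to show that her share of $Q\setminus P$ is at most this amount.

\paragraph{Case of an even set $N$.}
Let $t=\tau(W)\ge2$ and $Q=Q_t$. Then $w_i\le m\le W/q^2<x_{t-1}$. The share of user $i$ on $Q\setminus P$ is $(w_i/W)\,c(Q\setminus P,W)$, so Lemma~\ref{lem:detour} with $y=w_i$ gives the claim.

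\paragraph{Case of a skewed set $N$.}
Let $Q=P(m)$. On a resource $e\in Q$ the leader pays $c_e(m)$, and by concavity a follower $i$ pays at most $w_ic_e(m)/m$. So the share of any user $i$ on $Q\setminus P$ is at most
\[
\frac{w_i}{m}\,c(Q\setminus P,m)\le\frac{w_i}{m}\,c(P\setminus Q,m)\le c(P\setminus Q,w_i).
\]
The first inequality holds because $Q$ is optimal at load $m$, and the second because $w_i\le m$.
\end{proof}

\section{Lower Bound for Games with Convex Costs}\label{sec:convex}
In this section all the users have unit weight, and the mechanism may overcharge.

\begin{theorem}\label{thm:lower}
There are a DAG with $41$ edges and a constant $n_0$ with the following property. For every integer $d\ge2$ there are costs $c_e(\ell)=\alpha_e\ell^d$, with $\alpha_e>0$, such that every stable resource-aware mechanism for a universe of at least $n_0$ users has PoA greater than $2^{d/5}/1000$. This remains true if only sets of at most eight active users are considered.
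\end{theorem}

\paragraph{The network.}
The origin is $o$ and the destination is $z$. There are vertices $p,r,a_1,a_2,a_3,b_1,b_2,b_3$, and there are four edges $g_1,\dots,g_4$, called \emph{gates}, each with its own tail and head. We write a path as a sequence of vertices and gates. For example, $p\,g_1$ stands for the edge from $p$ to the tail of $g_1$, and $g_1g_2$ for the edge from the head of $g_1$ to the tail of $g_2$.

The network is the union of the five families $F_1,\dots,F_5$ of edge-disjoint paths in Table~\ref{tab:net}. Family $F_j$ has $n_j$ paths. The \emph{level} $\lev(e)$ of an edge is the smallest $j$ such that $F_j$ uses $e$. The order $o,p,a_1,a_2,a_3,g_1,g_2,g_3,g_4,b_1,b_2,b_3,r,z$ shows that the network is acyclic. Every $o$--$z$ path contains at most three gates and at most nine edges. We set
\[
K=2^{d/5}\qquad\text{and}\qquad c_e(\ell)=K^{\lev(e)}\ell^d .
\]
An edge with two or more users therefore costs at least $K^6$.

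\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccll}
\hline
$j$ & $n_j$ & Paths of $F_j$ & Edges of level $j$\\
\hline
1 & 1 & $o\,p\,g_1\,g_2\,g_3\,r\,z$ & $op,\ pg_1,\ g_1,\ g_1g_2,\ g_2,\ g_2g_3,\ g_3,\ g_3r,\ rz$\\
2 & 2 & $o\,p\,g_2\,r\,z$;\ \ $o\,a_1\,g_1\,g_3\,b_3\,z$ & $pg_2,\ g_2r,\ oa_1,\ a_1g_1,\ g_1g_3,\ g_3b_3,\ b_3z$\\
3 & 3 & $o\,p\,g_3\,b_3\,z$;\ \ $o\,a_1\,g_1\,r\,z$;\ \ $o\,a_2\,g_2\,b_2\,z$ & $pg_3,\ g_1r,\ oa_2,\ a_2g_2,\ g_2b_2,\ b_2z$\\
4 & 4 & $o\,p\,g_4\,r\,z$;\ \ $o\,a_i\,g_i\,b_i\,z$ $(i\le3)$ & $pg_4,\ g_4,\ g_4r,\ oa_3,\ a_3g_3,\ g_1b_1,\ b_1z$\\
5 & 8 & $o\,p\,r\,z$;\ \ $o\,a_i\,b_i\,z$ $(i\le3)$;\ \ $o\,g_i\,z$ $(i\le4)$ & $pr$;\ \ $a_ib_i$ $(i\le3)$;\ \ $og_i,\ g_iz$ $(i\le4)$\\
\hline
\end{tabular}
\caption{The network of Theorem~\ref{thm:lower}.}
\label{tab:net}
\end{table}

\begin{lemma}\label{lem:unique}
For each $j$, the only family of $n_j$ edge-disjoint $o$--$z$ paths whose edges have level at most $j$ is $F_j$.
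\end{lemma}
\begin{proof}
Exactly $n_j$ edges of level at most $j$ leave $o$, so each of them starts one path. Each gate lies on at most one path. The same is true of each of $r,b_1,b_2,b_3$, since these vertices have a single outgoing edge.
\begin{itemize}
\item For $j=1$, the available edges form a single path.
\item For $j=2$, the path through $a_1$ enters $g_1$, so the path through $p$ enters $g_2$. The former must continue to $g_3$. The latter must then exit through $r$, and hence the former exits through $b_3$.
\item For $j=3$, the paths through $a_1$ and $a_2$ enter $g_1$ and $g_2$, so the path through $p$ enters $g_3$. No path can visit a second gate. The path on $g_1$ must exit through $r$, so the other two exit through $b_2$ and $b_3$.
\item For $j=4$, the path through $a_i$ enters $g_i$ for each $i\le3$. So the path through $p$ enters $g_4$ and exits through $r$, and the path on $g_i$ exits through $b_i$ for $i\le3$.
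\item For $j=5$, four paths go from $o$ directly to the four gates. The other four must use the edges $pr$ and $a_ib_i$. The first four can then only go directly to $z$.\qedhere
\end{itemize}
\end{proof}

For the rest of this section we assume, for a contradiction, that $\xi$ is a stable resource-aware mechanism with PoA at most $K/1000$. We first show that its equilibria are forced.

\begin{lemma}\label{lem:forced}
If $n_j$ users are active, then every equilibrium places one user on each path of $F_j$, and its total payment is at most $K^{j+1}/20$.
\end{lemma}
\begin{proof}
The family $F_j$ costs at most $41K^j$. So the total payment in an equilibrium is at most $41K^{j+1}/1000\le K^{j+1}/20$. A used edge of level greater than $j$, or an edge with two users, would by itself cost at least $K^{j+1}$. The claim follows from Lemma~\ref{lem:unique}.
\end{proof}

Call a user $u$ \emph{typical} if $\xi_e(u,\{u\})\le K^{\lev(e)+1}/20$ for each of the $29$ edges $e$ of level at most $4$. Fix such an edge $e$, of level $j$. If $n_j$ users violated the inequality for $e$, then in an equilibrium of these users one of them would be alone on $e$ and would pay more than Lemma~\ref{lem:forced} allows. As $n_j\le4$, at most three users violate it. Hence all but at most $87$ users are typical. Since a path has at most nine edges, the following holds for $j\le4$:
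\begin{equation}\label{eq:typical}
\parbox{0.85\textwidth}{a typical user who is alone on her path pays less than $K^{j+1}/2$ in total for its edges of level at most $j$.}
\end{equation}

Next we use the equilibria with eight users to find high charges for sharing.

\begin{definition}
Let $i\in\{1,2,3\}$. An ordered pair $(u,v)$ of distinct users is \emph{$i$-blocking} if each of the three shares
\[
\xi_{g_i}(v,\{u,v\}),\qquad \xi_{op}(u,\{u,v\}),\qquad \xi_{rz}(u,\{u,v\})
\]
is at least $K^5/2$.
\end{definition}

\begin{lemma}\label{lem:blocking}
For each $i\in\{1,2,3\}$, every set of eight typical users contains an $i$-blocking pair.
\end{lemma}
\begin{proof}
Take an equilibrium of these eight users. By Lemma~\ref{lem:forced} it uses $F_5$. Let $u$ be the user on $o\,g_i\,z$ and $v$ the user on $o\,p\,r\,z$. The edges $pg_i$ and $g_ir$ are unused and have level at most $3$, so a typical user would pay at most $K^4/20$ for each. Consider the following deviations.
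\begin{itemize}
\item User $v$ moves to $o\,p\,g_i\,r\,z$. She leaves $pr$, adds $pg_i$ and $g_ir$, and joins $u$ on $g_i$.
\item User $u$ moves to $o\,p\,g_i\,z$. She leaves $og_i$, adds $pg_i$, and joins $v$ on $op$.
\item User $u$ moves to $o\,g_i\,r\,z$. She leaves $g_iz$, adds $g_ir$, and joins $v$ on $rz$.
\end{itemize}
In each case the user leaves an edge of level $5$ on which she was alone, and so saves at least $K^5$. The deviation is not profitable, so her share of the edge that she joins is at least $K^5-K^4/10\ge K^5/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Order the typical users arbitrarily. Color each pair $u<v$ by six bits, which record for each $i\in\{1,2,3\}$ whether $(u,v)$ is $i$-blocking and whether $(v,u)$ is $i$-blocking. Ramsey's theorem~\cite{R30} gives a constant $R$ such that every coloring of the pairs of an $R$-element set with $64$ colors has eight elements whose pairs all have the same color. Let $n_0=R+87$, which does not depend on $d$. Then there is such a set $Z$ of eight typical users.

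Call an index $i\in\{1,2,3\}$ \emph{low} if $(u,v)$ is $i$-blocking for all $u<v$ in $Z$, and \emph{high} otherwise. By Lemma~\ref{lem:blocking} and the choice of $Z$, if $i$ is high then $(v,u)$ is $i$-blocking for all $u<v$ in $Z$. Pick three users $u^-<v<u^+$ in $Z$. Let $G(u^-)$ be the set of low indices and $G(u^+)$ the set of high indices. Then, for $u\in\{u^-,u^+\}$,
\begin{equation}\label{eq:block}
\text{$(u,u')$ is $i$-blocking for all $i\in G(u)$ and all $u'\in\{u^-,v,u^+\}\setminus\{u\}$.}
\end{equation}

For a nonempty set $G\subseteq\{1,2,3\}$, let $\Pi(G)$ be the path that starts with $o\,a_{\min G}$, visits the gates $g_i$ with $i\in G$ in increasing order, and ends with $b_{\max G}\,z$. This path exists because $g_1g_2$, $g_2g_3$, and $g_1g_3$ are all edges. The active users are $v$ and each $u\in\{u^-,u^+\}$ with $G(u)\ne\emptyset$. We place $v$ on $o\,p\,g_4\,r\,z$ and each other active user $u$ on $\Pi(G(u))$.

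This profile has two or three users, so the optimal cost is at most $41K^3$. It uses $g_4$, so it costs at least $K^4$. The ratio is at least $K/41$, and it remains to show that the profile is an equilibrium.

The paths are edge-disjoint and have no edge of level $5$, so by \eqref{eq:typical} each user pays less than $K^5/2$. Any of the following would cost a deviating user at least $K^5/2$:
\begin{itemize}
\item using an edge of level $5$, on which she would be alone;
\item using a gate $g_i$, with $i\le3$, that is occupied by another user, by \eqref{eq:block};
\item for $u^-$ and $u^+$, joining $v$ on $op$ or on $rz$, again by \eqref{eq:block}.
\end{itemize}
Every path without an edge of level $5$ contains a gate, and $g_1,g_2,g_3$ are all occupied. So the only path left for $v$ is her current one. A user $u\in\{u^-,u^+\}$ cannot reach $g_4$ without using $op$ or an edge of level $5$. So her only remaining deviations are the paths $\Pi(G')$ with $\emptyset\ne G'\subsetneq G(u)$, and she would be alone on such a path.

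We claim that each of these deviations adds an edge whose level exceeds that of every edge it drops. The two edges through $a_i$ that lead to $g_i$ have level $i+1$. The two edges through $b_i$ that lead from $g_i$ have level $5-i$. The gates $g_1,g_2,g_3$ and the edges between them have level at most $2$. If $\min G'>\min G(u)$, the first two edges of the path are replaced by edges of a strictly higher level, which is at least $3$. If $\max G'<\max G(u)$, the same holds for the last two edges. If at least one of these happens, an added edge of the highest level proves the claim. Otherwise $G(u)=\{1,2,3\}$ and $G'=\{1,3\}$, and the user replaces three edges of level $1$ by the edge $g_1g_3$ of level $2$.

So there is a $j\le3$ such that the user pays at least $K^{j+1}$ for an added edge, while by \eqref{eq:typical} she saves less than $K^{j+1}/2$. The profile is therefore an equilibrium, contradicting the assumption that the PoA is at most $K/1000$. All the sets of active users in the argument have size at most eight.
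\end{proof}

\appendix

\section{Missing Proof from Section~\ref{sec:concave}}\label{app:sub}

\begin{proof}[Proof of Corollary~\ref{cor:sub}]
For each resource define
\[
\bar c_e(x)=\min\Big\{x\,c_e(1),\ \min_{m\in\{1,\dots,|\univ|\}}\big(1+\tfrac xm\big)c_e(m)\Big\}.
\]
This function is concave and nondecreasing, and $\bar c_e(0)=0$. Let $\ell\in\{1,\dots,|\univ|\}$. Subadditivity and monotonicity give $c_e(\ell)\le\ell\,c_e(1)$ and $c_e(\ell)\le\lceil\ell/m\rceil c_e(m)$, so $c_e(\ell)\le\bar c_e(\ell)$. Taking $m=\ell$ gives $\bar c_e(\ell)\le2c_e(\ell)$. Moreover, $\bar c_e(1)=c_e(1)$.

We compute the plan for the costs $\bar c$, with $q=2$, and share the true costs $c$ by the protocol of Section~\ref{sec:unweighted}. A bar marks quantities defined with respect to $\bar c$. As in the proof of Theorem~\ref{thm:poa}, in any equilibrium we have $I_e\le\bar L_e(n)$. Also $\opt(n)\le\overline{\opt}(n)$. So Lemma~\ref{lem:imitate}, Theorem~\ref{thm:plan}, and Lemma~\ref{lem:single} give
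\[
C(\prof)\le\frac{29}{4}\,\overline{\opt}(n)=\frac{29}{4}\,\overline{\OPT}(N)\le\frac{29}{2}\,\OPT(N).
\]

Stability is immediate for $n=1$. For $n\ge2$, place all the users on $Q=Q_{\tau(n)}$. By Lemma~\ref{lem:detour}, a user who moves to $P$ saves
\[
\frac{c(Q\setminus P,n)}{n}\le\frac{\bar c(Q\setminus P,n)}{n}\le\bar c(P\setminus Q,1)=c(P\setminus Q,1),
\]
and the last quantity is what she pays for the new resources.
\end{proof}

\end{document}
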